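# Dimers and Finitary Codings

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the uniform random lozenge tiling of the plane is a finitary factor of an i.i.d. process. That is, one symmetric rule determines each lozenge with certainty after reading finitely many independent random labels. The same holds for every non-frozen ergodic Gibbs measure of rational slope on the honeycomb and square lattices, and for liquid dimer models on other periodic graphs under an explicit condition on the Kasteleyn matrix.

The proof has two parts, each of which applies more widely. We give a finitary coding for the directed spanning tree of any periodic planar Markov chain with zero drift, reversible or not. We then show that for liquid dimers, a coding that commutes with a finite-index subgroup of the symmetries can be turned into one that commutes with all of them.

## 1 Introduction

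Van den Berg and Steif (1999) showed that a Markov random field can be a factor of an i.i.d. process without being a finitary factor of one. Steif asked whether this can happen for the unique measure of maximal entropy of a shift of finite type (Boyle, 2008, Question 18.2). Ray and Spinka (2023) singled out the instance of proper 3-colorings, which have a rough height function. Here we settle the instance of lozenge tilings, where a finitary coding exists, and we treat all rational slopes at the same time.

The known general constructions rely on fast spatial mixing (Spinka, 2020) or on a monotone sandwich that closes up (Harel and Spinka, 2022). Dimers have neither. Their correlations decay like $r^{-2}$, and a boundary condition can freeze an arbitrarily large region.

The closest earlier result is that of Timár (2023), who coded the undirected uniform spanning tree finitarily by squeezing it between free and wired trees. Through the bijection of Temperley (1974), this gives a coding of uniform domino tilings that commutes with translations by vectors with even coordinates.

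Two obstacles appear when one tries to go further. First, the trees attached to lozenge tilings (Kenyon, Propp and Wilson, 2000), and to general slopes (Kenyon and Sheffield, 2004), are directed, and Timár's comparison comes from reversible electrical networks. Second, these trees live on a graph with a longer period than the dimer model. For uniform lozenges one must pick one of three sublattices, and i.i.d. labels cannot make that choice equivariantly.

We overcome the first obstacle by making the Aldous–Broder walk forget its past at many scales. We overcome the second by producing one sample for each sublattice and splicing the samples along their double-dimer loops. Irrational slopes and gaseous phases are not covered.

In §2 we state the coding theorem, and in §3 we apply it to the honeycomb and square lattices. In §4 we associate a Markov chain with the dimer model, and in §5 we code its spanning tree. In §6 we identify the matching that this tree produces, and in §7 we restore the lost symmetries. We end with open problems in §8.

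## 2 The Coding Theorem

Let $G$ be a 2-connected bipartite plane graph with positive edge weights. Assume that $\mathbb Z^2$ acts on it by translations that preserve colors and weights, with finite quotient.

Let $K(w,b)$ be a periodic **Kasteleyn matrix**. Its entries are the edge weights with signs, and the signs around a face with $2k$ edges multiply to $(-1)^{k+1}$. For $w,b$ in a fundamental domain and $z=(z_1,z_2)$, put
$$K(z)_{w,b}=\sum_{x\in\mathbb Z^2}K(w,b+x)z^x,\qquad \chi(z)=\det K(z).$$
We call the model **rational liquid** if the following conditions hold.

**(a)** On the unit torus, $\chi$ has exactly two zeros $\zeta\ne\bar\zeta$, and $\zeta_1\partial_1\chi(\zeta)$ and $\zeta_2\partial_2\chi(\zeta)$ are linearly independent over $\mathbb R$.

**(b)** The coordinates of $\zeta$ are roots of unity.

**(c)** The left and right null vectors of $K(\zeta)$ have no zero entry.

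By (a), both null spaces are one-dimensional.

Let $\mu$ be the limit of the weighted dimer measures on large tori. It is a Gibbs measure: given the matching outside a finite set, each completion has probability proportional to its weight. We use two facts from Sheffield (2005) and Kenyon, Okounkov and Sheffield (2006, Theorems 2.1, 4.1 and 4.8, and §2.2.3). Both hold under (a), which makes $\mu$ a liquid phase.

**(F1)** Let $L\subset\mathbb Z^2$ have finite index, and let $Z_N$ be the partition function of $G/NL$. Define the free energy of an $L$-invariant measure as its entropy plus its expected log-weight, both per fundamental domain. Then $\mu$ is the only such measure with free energy at least $\lim N^{-2}\log Z_N$.

**(F2)** In the union of two independent samples of $\mu$, almost surely infinitely many cycles surround the origin. In particular, every component of the union is finite.

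Let $\Gamma$ be a discrete cocompact group of isometries preserving $G$. Attach independent uniform labels to the elements of $\Gamma$, and think of $\gamma$ as located at the image of the origin under $\gamma$. A label can be split into countably many independent labels, and we do so freely.

A random set of edges is **$\Gamma$-finitary** if it can be realized as a measurable $\Gamma$-equivariant function of the labels with the following property. For each edge, on reading the labels in growing balls, we almost surely reach a radius at which those labels determine the state of the edge. For $\Gamma=\mathbb Z^2$ this is the usual notion of a finitary factor of an i.i.d. process.

**Theorem 1.** *Suppose the model is rational liquid. Then $\mu$ is $\Gamma$-finitary for every discrete group of isometries $\Gamma\supset\mathbb Z^2$ that preserves $G$, its weights and $\mu$.*

The group $\Gamma$ may exchange the two colors. The proof occupies §§4–7.

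## 3 The Honeycomb and Square Lattices

Let $d=3$ for the honeycomb lattice and $d=4$ for the square lattice. Take positive numbers $q_1,\dots,q_d$ with sum 1, and give the edges at each white vertex the weights $a_i=\sin\pi q_i$ in cyclic order.

In the resulting measure $\mu_q$, edges of type $i$ have probability $q_i$. Every non-frozen ergodic Gibbs measure for uniform weights is one of these measures (Cohn, Kenyon and Propp, 2001; Sheffield, 2005). The slope is rational when all $q_i$ are rational (for $d=3$), or when $q_1-q_3$ and $q_2-q_4$ are rational (for $d=4$).

The characteristic polynomials are
$$a_1+a_2z_1+a_3z_2\qquad\text{and}\qquad a_1+a_2z_1-a_3z_1z_2+a_4z_2 .$$
At a zero on the unit torus, the terms $s_1,\dots,s_d$ are the sides of a closed polygon with side lengths $a_i$. When $d=4$ the ratio $s_1s_3/s_2s_4$ is negative, which says that the polygon is convex and inscribed in a circle. So in both cases the polygon is, up to reflection, the inscribed one whose sides subtend the arcs $2\pi q_i$. This gives
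$$\zeta=\bigl(e^{i\pi(q_1+q_2)},\,e^{-i\pi(q_1+q_d)}\bigr).$$

The two derivatives in (a) are two sides of the triangle, or the two diagonals of the quadrilateral, so (a) holds. Condition (b) is rationality of the slope. Condition (c) is trivial, since $K(z)$ is a $1\times1$ matrix.

**Corollary 2.** *On the honeycomb and square lattices, every $\mu_q$ of rational slope is a finitary factor of an i.i.d. process. The measure of maximal entropy on lozenge tilings has a finitary coding that commutes with every symmetry of the lattice.*

**Remark.** Meyerovitch and Spinka (2024) showed that any finitary factor of finite entropy can be coded from finite-valued labels of arbitrarily little extra entropy. For the translation action, this applies to all of these measures.

## 4 A Markov Chain on the Faces

The graph built in this section is the T-graph of Kenyon and Sheffield (2004). We give a combinatorial construction that includes the properties we need.

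Extend the null vectors to functions $F$ on black vertices and $F^*$ on white vertices, with multipliers $\zeta$ and $\bar\zeta$, so that $KF=0$ and $F^*K=0$. By (b), both are periodic under a finite-index lattice $L$. By (c), after multiplying them by generic constants, the functions $f=\operatorname{Re}F$ and $g=\operatorname{Re}F^*$ vanish nowhere. Then
$$J(wb)=g(w)K(w,b)f(b)$$
is a nowhere-zero, divergence-free, $L$-periodic flow. The weights $|J|$ define the same measure $\mu$, and we use them in §§4–6.

Orient each edge along the flow. Call a corner **mixed** if one of its two edges enters its vertex and the other leaves it. Every vertex has at least two mixed corners.

Around a face with $2k$ edges, the signs of $J$ multiply to $(-1)^{k+1}$. So the face has an odd number of unmixed black corners, and an odd number of unmixed white corners. By Euler's formula on the torus, the number of corners is twice the number of vertices plus twice the number of faces. Hence every vertex has exactly two mixed corners, and every face has exactly one unmixed black corner. We say that the face **sits on** that black vertex.

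Let $H$ be the function on faces whose increment across each edge is the flow through it. Around a black vertex $b$, it rises across the edges of one direction and falls across those of the other. Its values therefore span an interval $I_b$, whose ends correspond to the two mixed corners. The values at the faces sitting on $b$ cut $I_b$ into **pieces**. Write $|s|$ for the length of a piece $s$.

Now take the planar dual of $G$. The boundary of its face $b$ consists of two paths along which $H$ is monotone. Zip these paths together by identifying points with equal values of $H$, interpolated linearly. No dual vertex is moved by more than one zip, since each face of $G$ sits on only one black vertex. The result is an $L$-periodic plane graph $\mathcal T$ with the following properties.

- Its edges are the pieces, and its faces are the white vertices of $G$.
- Each of its vertices is an interior point of exactly one interval $I_b$.
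- The pieces of $I_b$ that lie along an edge $wb$ of $G$ border the face $w$, and their total length is $|J(wb)|$.

Define a Markov chain $p$ on $\mathcal T$. From an interior point of $I_b$, it moves along one of the two adjacent pieces of $I_b$, with probability inversely proportional to the length of the piece.

**Lemma 3.** *There is a $p$-harmonic function $\Phi$ with values in $\mathbb C$ such that $\Phi(v+x)=\Phi(v)+Ax$ for $x\in L$, where $A$ is an invertible real-linear map. The chain has a unique recurrent class $\mathcal C$, it reaches $\mathcal C$ from every vertex, and the components of $\mathcal T\setminus\mathcal C$ are finite.*

PROOF: A function is harmonic exactly when it is affine on each $I_b$, say with slope $t(b)$. Its increments around a white face sum to zero exactly when $K(tf)$ vanishes there. So harmonic functions modulo constants correspond to solutions of $K\varphi=0$. Let $\Phi$ correspond to $F$. Its increments are given by the flow $gKF$.

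Averaging this flow over $\mathbb Z^2/L$ does not change $A$. The part $\frac12\overline{F^*}KF$ has multiplier $\zeta^2\neq(1,1)$, so it averages to zero. The part $\frac12F^*KF$ is $\mathbb Z^2$-periodic, with fluxes $\frac12F^*(z_i\partial_iK)(\zeta)F$ across the two basic cycles of the torus. By Jacobi's formula, these fluxes are a common nonzero multiple of the numbers $\zeta_i\partial_i\chi(\zeta)$. So $A$ is invertible by (a).

Start the chain at a vertex that is recurrent modulo $L$, and observe it at its returns to the orbit of that vertex. We see a planar random walk with finite variance, and its mean is zero because $\Phi$ is harmonic. This walk is recurrent. Thus from any start the chain enters a recurrent class.

A bounded solution of $K\varphi=0$ has Fourier transform supported on $\{\zeta,\bar\zeta\}$, so it is a combination of $F$ and $\bar F$. A bounded harmonic function is therefore an affine function of $\Phi$, and hence constant. Applying this to absorption probabilities shows that there is only one recurrent class.

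This class is connected and $L$-invariant, so it contains a periodic grid of paths. By planarity, its complement has finite components. □

## 5 Coding the Spanning Tree

An **arborescence** rooted at $o$ gives every other vertex one outgoing arrow, so that all paths lead to $o$. Its weight is the product of the transition probabilities of its arrows. For $o\in\mathcal C$, let $\pi_{N,o}$ be the resulting probability measure on the torus $\mathcal T/NL$.

**Theorem 4.** *As $N$ and the distance from $o$ to the origin tend to infinity, $\pi_{N,o}$ converges locally to a random subgraph $T$ of $\mathcal T$. It is $L$-finitary, and it is almost surely a connected spanning tree.*

The proof uses only planarity, periodicity and the conclusions of Lemma 3.

The arrows on the finite components of $\mathcal T\setminus\mathcal C$ are independent of each other and of the rest, so they can be sampled directly. We may therefore assume that the chain is irreducible.

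Let $p^*$ be its time reversal. We use the theorem of Aldous (1990) and Broder (1989), in the form valid for non-reversible chains (see Fredes and Marckert, 2023). Run $p^*$ on the torus from $o$, and give each other vertex the reverse of the edge by which it is first entered. The result has law $\pi_{N,o}$.

### 5.1 Two estimates

The chain $p^*$ is periodic with zero drift. So it has martingale coordinates at bounded distance from a linear image of the embedding. By irreducibility, the stationary covariance of a step is nondegenerate, and we normalize it to be the identity. We measure distances and balls $B(v,r)$ in these coordinates. The rescaled walk converges to Brownian motion by the martingale central limit theorem. Constants $c,C>0$ depend only on the chain.

**Lemma 5.** *Let $r$ be large.*

*(i) If $r\le|x-v|\le R$ and $R>r$, the walk from $x$ reaches $B(v,r)$ before leaving $B(v,R)$ with probability*
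$$\frac{\log(R/|x-v|)+O(r^{-1/2})}{\log(R/r)} .$$

*(ii) A nonnegative function harmonic on $B(z,26r)\setminus B(z,2r)$ has values within a factor $C$ of one another on the band $8r\le|x-z|\le10r$. If it is harmonic on all of $B(z,26r)$, the same holds on $B(z,10r)$.*

PROOF: Let $\delta=X_1-X_0$ be a step of the walk. There is a periodic matrix field $S$ with $\mathbb E_x[\delta\delta^{\mathsf T}+S(X_1)]-S(x)=I$. Take $v$ as the origin, and put
$$u=\log|x|\pm|x|^{-1/2},\qquad \tilde u=u+\tfrac12\operatorname{tr}(S\,D^2u).$$
Taylor's formula gives
$$\mathbb E_x\tilde u(X_1)-\tilde u(x)=\pm\tfrac18|x|^{-5/2}+O(|x|^{-3}).$$
Optional stopping with both signs proves (i).

For (ii), let $h$ be the function, and let $x,y$ lie in the band. By the maximum principle, some path from $x$ out of the annulus has $h\ge h(x)$ throughout. With probability at least $c$, the walk from $y$ makes closed curves around $z$ on both sides of the band before leaving the annulus. By planarity it then meets the path, so $h(y)\ge c\,h(x)$. The last assertion follows from the maximum principle. □

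### 5.2 Regions and proposals

Fix a large $r_0$ and put $r_j=10^{4j}r_0$. For each level $j\ge1$, mark the points of $L$ independently with probability $r_j^{-2}$. A marked point is a **center** if no other mark of its level lies within $200r_j$.

Working upward through the levels, we attach five sets $D_1\subset\dots\subset D_5=D$ to each center $z$, and call $D$ a **region**. The set $D_i$ is the union of $B(z,3^{i-1}r_j)$ with all lower-level regions that meet this ball. By induction,
$$B(z,3^{i-1}r_j)\subset D_i\subset B(z,(3^{i-1}+\tfrac12)r_j),$$
any two regions are nested or disjoint, and every lower-level region lies inside $D_i$ or is disjoint from it. Each region is determined by the labels within a bounded distance of its center.

Define chains $p_0=p^*,p_1,p_2,\dots$ as follows. From a point of $D_3$, where $D$ has level $j$, the chain $p_j$ jumps to the position at which $p_{j-1}$ first leaves $D_4$. Elsewhere $p_j=p_{j-1}$.

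A jump replaces a stretch of walk that stays within one region. So $p_j$ and $p^*$ have the same entrance and exit distributions for the sets $D_i$ of higher level.

We can recover a $p_{j-1}$-walk from a $p_j$-walk by **expanding** each level-$j$ jump $x\to y$ into an independent bridge. The bridge is a $p_{j-1}$-path from $x$, conditioned to leave $D_4$ at $y$. Call its law $P^{x,y}$.

If the bridge enters $D_1$, its **crossing** is the segment from that first entry until the next exit from $D_2$. The probability that the crossing is a given path $\gamma$, running from $a$ to $b$, is
$$P^{x,y}(\gamma)=\alpha(x,a)\,p_{j-1}(\gamma)\,\frac{\beta(b,y)}{\beta(x,y)} .$$
Here $\alpha(x,a)$ is the probability of entering $D_1$ at $a$ before leaving $D_4$, and $\beta(\cdot,y)$ is the probability of leaving $D_4$ at $y$.

Suppose $x$ is a point at which $D_3$ can be entered. Choose one such point $x_0$ by a translation-invariant rule, and put $\nu(\gamma)=\alpha(x_0,a)\,p_{j-1}(\gamma)$. The total mass of $\nu$ is at most 1. Lemma 5(ii), applied to $\alpha$ and $\beta$, gives a constant $c_0\in(0,1)$ with
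$$c_0\,\nu(\gamma)\le P^{x,y}(\gamma)\le c_0^{-1}\nu(\gamma)\qquad\text{for all such }x\text{ and all possible }y.\tag{1}$$

Each region now uses its label to draw a **proposal**. The proposal is $\gamma$ with probability $c_0\nu(\gamma)$, and with the remaining probability there is none.

The proposal governs the first expansion in $D$. If there is a proposal, we sample the bridge conditioned to have it as its crossing. If there is none, we sample from the residual law, which exists by (1). Either way, the bridge has law $P^{x,y}$ overall. This is the splitting device of Athreya and Ney (1978).

Later expansions in $D$ are ordinary, and the $k$-th expansion uses the $k$-th label of $D$. A region that contains the starting point of the walk ignores its proposal.

Given $n$, run a $p_n$-walk with separate randomness, and expand it through levels $n,n-1,\dots,1$. Whatever the regions are, the result is a $p^*$-walk.

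Suppose that $D$ has level $j\le n$ and has a proposal, and that the walk starts outside $D$. No region inside $D_1$ is visited before the proposed crossing. So the steps of the fully expanded walk in $D_1$, up to the end of that crossing, depend only on the labels of $D$ and of the regions inside $D_1$.

We say that $D$ **certifies** $v$ if $v$ is within $r_j/2$ of its center and these steps reach $v$. In that case the first-entrance edge of $v$ is known from finitely many labels. It depends neither on $n$ nor on what the walk did earlier.

### 5.3 Every vertex is certified

**Lemma 6.** *Almost surely, every vertex is certified by some region.*

PROOF: Fix $v$. The event in question depends only on the labels, so we may study it using a walk in the plane that starts outside $B(v,100r_n)$.

Let $A_j$ be the event that, for both $\rho=10r_j$ and $\rho=2r_j$, the walk reaches $v$ after first entering $B(v,\rho)$ and before next leaving $B(v,5\rho/4)$. Suppose $A_j$ occurs and a level-$j$ center lies within $r_j/2$ of $v$. Then the first bridge in that region has a crossing $\gamma$, and the expansion of $\gamma$ reaches $v$.

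Given the regions and the entire walk, the events that the various regions had proposals are independent. For the region just described, the conditional probability is $c_0\nu(\gamma)/P^{x,y}(\gamma)\ge c_0^2$. Moreover, a suitable center is present with probability at least $c$, independently for each level and independently of the walk. Thus
$$\mathbb P(v\text{ is not certified by level }n)\le\mathbb E\,(1-c\,c_0^2)^{\#\{j\le n:\ A_j\}} .$$
It remains to show that the exponent tends to infinity in probability.

For $m<j$, define $A_j(m)$ like $A_j$, with $B(v,r_m)$ as the target in place of $v$. Lemma 5(i) and the strong Markov property give
$$\frac{c}{j-m}\le\mathbb P(A_j(m))\le\frac{C}{j-m},\qquad \mathbb P\bigl(A_i(m)\cap A_j(m)\bigr)\le\frac{C}{(j-i)(i-m)}\quad(m<i<j).$$

Fix $m'>m$. For large $m''$, the number of $j\in(m',m'')$ for which $A_j(m)$ occurs has mean at least $c\log m''$ and second moment at most $C(\log m'')^2$. So it is positive with probability at least some $c_1>0$ that does not depend on $m$ or $m'$. This holds uniformly over the point at which the walk enters $B(v,r_{m''})$.

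Choose $m_1<m_1'<m_2<m_2'<\cdots$ in turn. By recurrence, take $m_k'$ so large that a walk from anywhere in $B(v,r_{m_k})$ reaches $v$ before leaving $B(v,r_{m'_k})$ with probability at least $1-2^{-k}$. Then take $m_{k+1}$ large enough to serve as $m''$ for $m_k$ and $m_k'$.

Call block $k$ successful if $A_j(m_k)$ occurs for some $j\in(m'_k,m_{k+1})$. This depends only on the path between the first entrances to $B(v,r_{m_{k+1}})$ and $B(v,r_{m_k})$. So the number of successes among the first $\ell$ blocks dominates a binomial variable with parameters $\ell$ and $c_1$.

A success in block $k$ gives an event $A_j$, unless the walk goes on to leave $B(v,r_{m_k'})$ before reaching $v$. The expected total number of such exceptions is at most 1. This proves the lemma. □

PROOF OF THEOREM 4: Give each vertex the reverse of the edge supplied by its lowest certifying region. This defines an $L$-finitary subgraph $T$.

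For fixed $n$ and large $N$, the same construction can be run on the torus. If $o$ is far away, then at vertices certified by level $n$ it agrees with the first-entrance tree, which has law $\pi_{N,o}$. Lemma 6 now gives local convergence. In particular $T$ has no cycles.

To prove connectedness, call $u$ a descendant of $v$ if the arrows lead from $u$ to $v$. At each scale, a walk approaching $v$ has probability at least $c$ of making a closed curve around $v$ before reaching it. The vertices of this curve are visited before $v$, so they are not its descendants. By planarity, the curve encloses all the descendants. Thus the descendants of $v$ lie in $B(v,R)$ with probability tending to 1 as $R\to\infty$, uniformly for large $N$ and distant $o$.

Now fix vertices $u,u'$. Generate $\pi_{N,o}$ by the algorithm of Wilson (1996), running loop-erased $p$-walks first from $u$ and then from $u'$. By recurrence, with probability close to 1 the second walk hits $u$ before leaving $B(u,R)$. The two branches then join at a vertex of $B(u,R)$.

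With probability close to 1, all descendants of vertices of this ball lie in a fixed larger ball. So $u$ and $u'$ are connected within that larger ball, and this property passes to the limit. □

## 6 From the Tree to the Matching

An interval $I_b$ with $k$ interior vertices has $k+1$ pieces, and $T$ uses $k$ of them. Let $s_b$ be the omitted piece. The arrows in $I_b$ point away from it.

Since $T$ is connected, $s_b$ closes a finite cycle in $T$. Match $b$ with the white face that borders $s_b$ from inside this cycle.

This rule defines a perfect matching $M$. Indeed, the omitted pieces form a dual forest, which is acyclic because $T$ is connected. Its components are infinite because $T$ is acyclic, and each of its edges has a finite side. So each face has exactly one dual edge leading toward infinity.

The cycle closed by $s_b$ is found by a finite search. Hence $M$ is $L$-finitary.

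**Lemma 7.** *The matching $M$ has law $\mu$.*

Burton and Pemantle (1993) used an entropy comparison of the following kind for undirected trees. For the honeycomb lattice, the whole-plane correspondence is also treated by Berestycki, Laslier and Ray (2016).

PROOF: A **marked matching** on the torus is a matching together with a piece $s_b$ along each of its edges $wb$. Give it the weight $\prod_b|s_b|$, so that the weights sum to $Z_N$.

Direct the arrows in each $I_b$ away from $s_b$. The definition of $p$ gives
$$\prod p(\text{arrows})=\kappa^{N^2}\prod_b|s_b|\tag{2}$$
for a constant $\kappa>0$.

These arrows form no contractible cycle, by an Euler characteristic count like that of Kenyon, Propp and Wilson (2000). Inside such a cycle, each edge would be either the arrow of an interior vertex or the marked piece of an interior face. Each interior vertex and face would supply exactly one edge. This gives $V-E+F=0$ for an open disc, where the correct value is 1.

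Let $S$ be the union of two directed closed walks through $o$, of length $O(N)$, that wind around the torus in the two directions. Every cycle of arrows meets $S$. So there are $k=O(N)$ cycles, and the complement of the arrows has $k$ components. In each component the dual edges form a graph with one cycle, so there are at most two ways to assign the omitted pieces to the faces. Thus at most $2^k$ marked matchings give the same arrows.

Replace the arrows on $S$ by a fixed arborescence of $S$ rooted at $o$. We obtain an arborescence of the torus. This operation is at most $e^{O(N)}$-to-one, and it changes weights by a factor $e^{O(N)}$. The total weight $Z_N^{\rm tree}$ of arborescences therefore satisfies
$$Z^{\rm tree}_N\ge e^{-O(N)}\kappa^{N^2}Z_N .$$

Average $\pi_{N,o}$ over translations and let $N\to\infty$. The limit is the law of $T$. Write $h$ for entropy per fundamental domain, and take sums over one fundamental domain. Upper semicontinuity of entropy and (2) give
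$$h(T)+\mathbb E\sum_b\log|s_b|\ \ge\ \lim N^{-2}\log Z_N .$$

The tree is determined by the pieces $s_b$. Given $M$, the entropy of $s_b$ plus the mean of $\log|s_b|$ is at most $\log|J(wb)|$, where $wb\in M$. This is Jensen's inequality, since the possible pieces have total length $|J(wb)|$. So the left side is at most the free energy of $M$, and (F1) finishes the proof. □

## 7 Restoring the Symmetry

We now know that $\mu$ is $L$-finitary. Theorem 1 follows from (F2) and the next result.

**Theorem 8.** *Let $\mu$ be a $\Gamma$-invariant dimer Gibbs measure for which the union of two independent samples has only finite components. If $\mu$ is $\Gamma'$-finitary for a subgroup $\Gamma'$ of finite index, then it is $\Gamma$-finitary.*

The proof combines the cluster swaps of Sheffield (2005) with coupling from the past (Propp and Wilson, 1996), with scale playing the role of time.

PROOF OF THEOREM: For a coset $a=\gamma\Gamma'$, pull the labels on $a$ back to $\Gamma'$, apply the given coding, and move the result by $\gamma$. This produces a sample $M^a$ that does not depend on the representative $\gamma$. There are finitely many samples $M^a$. They are independent, and $\Gamma$ permutes them. By a **loop** we mean a component of some union $M^a\cup M^b$. All loops are finite.

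*Cells.* Using fresh labels, we build nested partitions of the vertices into **cells**. At level 0 the cells are single vertices. At level $j\geq1$, select each element of $\Gamma$ independently with probability $\varepsilon_j$. Each cell of level $j-1$ joins the nearest selected element, with ties broken by labels. The cells that join $\gamma$ form one cell $Q$ of level $j$, whose **target** is the coset $t(Q)=\gamma\Gamma'$.

Each cell is contained in the union of the previous cells that meet one Voronoi cell. So cells are finite, and they are determined finitarily. Write $Q_j(v)$ for the level-$j$ cell containing $v$.

Call level $j$ **good** for $v$ if every loop meeting $Q_j(v)$ lies in $Q_{j+1}(v)$. A given finite set lies in a single cell of level $j+1$ with probability tending to 1 as $\varepsilon_{j+1}\to0$. We can therefore choose the $\varepsilon_j$ in turn so that, for every $v$, almost surely all large levels are good and the cells $Q_j(v)$ exhaust $G$.

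*Splicing.* For a cell $Q$ of positive level and a coset $a$, we define a configuration $R(Q,a)$ on the edges meeting $Q$. Put $b=t(Q)$, and let $W$ be the set of vertices of $Q$ whose component in $M^a\cup M^b$ is not contained in $Q$.

1. Use $M^a$ on $W$, and use $M^b$ on $Q\setminus W$.
2. Among the cells of lower positive level that lie in $Q\setminus W$, take the maximal ones. On each such cell $Q'$, replace $M^b$ by $R(Q',b)$.

By induction, $R(Q,a)$ covers each vertex of $Q$ once and agrees with $M^a$ on the edges leaving $Q$. It depends only on the edges meeting $Q$.

Condition on the cells and their targets. Let $\mathcal F_Q$ record, for all the samples, the states of the edges that do not have both ends in $Q$. We claim that $R(Q,a)$ and the restriction of $M^a$ have the same conditional law given $\mathcal F_Q$.

For step 1, exchanging $M^a$ and $M^b$ on the components inside $Q$ is an involution that preserves the product of their weights. The Gibbs property gives the claim for this step.

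For step 2, go through the candidate cells $Q'$ one at a time. We can decide whether $W$ meets $Q'$ by following components from outside $Q$ until they first enter $Q'$. If none does, this search reveals all of $W$. So the event that $Q'$ is replaced belongs to $\mathcal F_{Q'}$.

On that event, the current configuration away from the edges inside $Q'$ is also $\mathcal F_{Q'}$-measurable. By induction, $R(Q',b)$ has the same law as $M^b$ given $\mathcal F_{Q'}$. Since $\mathcal F_Q\subset\mathcal F_{Q'}$, the replacement preserves the conditional law given $\mathcal F_Q$. This proves the claim.

*Stopping.* Suppose levels $j\geq1$ and $j+1$ are both good for $v$. Consider the computation of $R(Q_n(v),a)$ for any $n>j$ and any $a$.

Whenever a cell $Q_k(v)$ with $k>j+1$ is processed, its set $W$ misses $Q_{j+1}(v)$. So the recursion passes to a cell $Q_{k'}(v)$ with $j+1\le k'<k$, and it eventually processes $Q_{j+1}(v)$ itself. The set $W$ of that cell misses $Q_j(v)$. Consequently
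$$R(Q_n(v),a)=R\bigl(Q_j(v),\,t(Q_{j+1}(v))\bigr)\qquad\text{on }Q_j(v).$$

The right side depends on neither $n$ nor $a$. Define the output at $v$ by this formula, using the first pair of consecutive good levels. Finding that pair and evaluating the formula takes finitely many labels, and the rule is $\Gamma$-equivariant.

Finally, fix $v$ and $a$. By the claim, $R(Q_n(v),a)$, extended by $M^a$ outside $Q_n(v)$, has law $\mu$ for every $n$. These matchings converge almost surely to the output, so the output has law $\mu$. □

## 8 Open Problems

The main question left open concerns irrational slopes. There the chain of §4 is quasi-periodic, and the finite set of cosets in §7 is replaced by a circle. The stopping rule would have to check a continuum of samples at once, and we do not know how to arrange this.

Gaseous phases raise a different difficulty. The natural chain has a drift, so the regeneration estimate (1) fails. We do not know whether these phases are finitary factors.

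Lastly, our argument gives no useful bound on the coding radius. It would be interesting to know whether lozenge tilings have a coding whose radius has a power-law tail.

## References

D. Aldous (1990). The random walk construction of uniform spanning trees and uniform labelled trees. *SIAM J. Discrete Math.* 3.

K. B. Athreya and P. Ney (1978). A new approach to the limit theory of recurrent Markov chains. *Trans. Amer. Math. Soc.* 245.

N. Berestycki, B. Laslier and G. Ray (2016). A note on dimers and T-graphs. arXiv:1610.07994.

J. van den Berg and J. E. Steif (1999). On the existence and nonexistence of finitary codings for a class of random fields. *Ann. Probab.* 27.

M. Boyle (2008). Open problems in symbolic dynamics. *Contemp. Math.* 469.

A. Broder (1989). Generating random spanning trees. *Proc. 30th FOCS.*

R. Burton and R. Pemantle (1993). Local characteristics, entropy and limit theorems for spanning trees and domino tilings via transfer-impedances. *Ann. Probab.* 21.

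H. Cohn, R. Kenyon and J. Propp (2001). A variational principle for domino tilings. *J. Amer. Math. Soc.* 14.

L. Fredes and J.-F. Marckert (2023). A combinatorial proof of Aldous–Broder theorem for general Markov chains. *Random Structures Algorithms* 62.

M. Harel and Y. Spinka (2022). Finitary codings for the random-cluster model and other infinite-range monotone models. *Electron. J. Probab.* 27.

R. Kenyon, A. Okounkov and S. Sheffield (2006). Dimers and amoebae. *Ann. of Math.* 163. Numbering follows arXiv:math-ph/0311005.

R. Kenyon, J. Propp and D. Wilson (2000). Trees and matchings. *Electron. J. Combin.* 7.

R. Kenyon and S. Sheffield (2004). Dimers, tilings and trees. *J. Combin. Theory Ser. B* 92.

T. Meyerovitch and Y. Spinka (2024). Entropy-efficient finitary codings. *J. Mod. Dyn.* 20.

J. Propp and D. Wilson (1996). Exact sampling with coupled Markov chains and applications to statistical mechanics. *Random Structures Algorithms* 9.

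G. Ray and Y. Spinka (2023). Proper 3-colorings of $\mathbb Z^2$ are Bernoulli. *Ergodic Theory Dynam. Systems* 43.

S. Sheffield (2005). Random surfaces. *Astérisque* 304.

Y. Spinka (2020). Finitary codings for spatial mixing Markov random fields. *Ann. Probab.* 48.

H. N. V. Temperley (1974). In *Combinatorics*, London Math. Soc. Lecture Note Series 13, 202–204.

Á. Timár (2023). Factor of iid's through stochastic domination. arXiv:2306.15120.

D. Wilson (1996). Generating random spanning trees more quickly than the cover time. *Proc. 28th STOC.*
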